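\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\Sc{\mathcal{S}}
\def\sd{\Sigma\Delta}
\def\eps{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Oversampled Quantization\\ within a Bounded Number of Bits of the Entropy Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bandlimited function sampled uniformly at $\lambda$ times the Nyquist rate can be encoded over a fixed alphabet so that a low-pass filter recovers it with error $2^{-r\lambda}$. Finding the best exponent $r$ is a long-standing problem in the theory of Sigma-Delta quantization. We determine it up to an absolute additive constant. For every equispaced alphabet, every signal amplitude and every dimension, it lies within $5.1$ bits of the maximal entropy of one output symbol. In particular, at any fixed amplitude a $K$-bit alphabet has exponent $K-O(1)$. The main step replaces the classical $\ell_1$ stability criterion for noise shaping by an $\ell_2$ criterion that holds for all inputs. In one dimension we also find the exact leading term of the exponent as the entropy tends to zero, and we raise the best known one-bit exponent from $0.102$ to $0.310$. The proofs combine vector balancing with extrapolation estimates for entire functions.
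\end{abstract}

\section{Introduction}

The natural benchmark for a quantizer is the distortion of an optimal code with the same number of bits. Feng, Krahmer and Saab \cite{FKS} use this benchmark to argue against memoryless quantization of compressed sensing measurements, and they show that Sigma-Delta ($\sd$) quantization does much better for partial random circulant matrices. Like other work in that area, they take their stable quantizers from the theory of bandlimited functions \cite{DD,G03,DGK}. There, in the setting for which $\sd$ quantization was invented, its distance from the benchmark has remained unknown.

The problem is as follows. The samples of a bounded bandlimited function, taken at $\lambda$ times the Nyquist rate, are replaced by symbols from a fixed $K$-bit alphabet. The decoder is a low-pass filter, so all symbols have equal significance. Metric entropy rules out errors that decay faster than $2^{-K\lambda}$. G\"unt\"urk \cite{G03} showed that exponential decay $2^{-r\lambda}$ is possible, and Deift, G\"unt\"urk and Krahmer \cite{DGK} reached $r\approx0.102$ with one bit. Their exponents for larger alphabets are also small fractions of $K$. This left open whether such a simple decoder must waste a fixed proportion of the bits; see \cite{KW,survey}.

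\subsection{Contributions}
We show that it need not. All our results concern uniform sampling and the worst-case error, and none uses a statistical model of the quantization noise.
\begin{itemize}
\item The optimal exponent is within $5.1$ bits of an explicit entropy bound, uniformly in the alphabet, the amplitude and the dimension (Theorem \ref{main}).
\item In one dimension, the ratio of the optimal exponent to the entropy bound also tends to $1$ when that bound tends to zero (Theorem \ref{small}). For one bit, this says that the bound of Krahmer and Ward \cite{KW} is asymptotically exact at high amplitudes.
\item The ordinary greedy rule with a suitable finite filter attains $K-\frac12\log_2K-O(1)$. With one bit it attains $0.310$, and no filter satisfying the $\ell_1$ criterion can exceed $0.313$ (Theorem \ref{greedy}).
\end{itemize}
Theorem \ref{main} rests on Proposition \ref{l2}, a stability criterion for an arbitrary noise transfer matrix and arbitrary bounded inputs. The other two theorems rest on Proposition \ref{extra}, which measures the cost of extrapolating a bandlimited function by one sample.

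We do not determine the exact exponent for a fixed alphabet and amplitude. In particular, whether one bit attains the Krahmer--Ward bound at a fixed amplitude remains open. We also make no claim of computational efficiency for the quantizers in Theorems \ref{main} and \ref{small}.

\section{Background and notation}

\subsection{Notation and basic definitions}
We use the sampling period as the unit of time and write $\hat f(\theta)=\int f(t)e^{-i\theta\cdot t}dt$. For $\lambda\ge1$, let $\B_\lambda$ be the space of real bounded continuous functions on $\R^d$ with spectrum in $[-\pi/\lambda,\pi/\lambda]^d$, and let $\Sc_\lambda$ consist of the Schwartz functions in $\B_\lambda$. A \emph{kernel} is a real even Schwartz function $\varphi$ such that $\hat\varphi$ has compact support and equals $1$ near $[-\pi,\pi]^d$. Put $\varphi_\lambda=\lambda^{-d}\varphi(\cdot/\lambda)$. For large $\lambda$, Poisson summation gives
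\begin{equation}\label{sampling}
f(t)=\sum_{n\in\Z^d}f(n)\varphi_\lambda(t-n),\qquad f\in\B_\lambda .
\end{equation}
We write $\sinc z=(\sin z)/z$. Constants that are not called absolute may depend on all fixed parameters, but never on $\lambda$ or on the functions being estimated.

\subsection{Quantization}
For $L\ge2$, the alphabet is $\A=\{-1,-1+\Delta,\dots,1\}$ with step $\Delta=2/(L-1)$. Signals have amplitude at most $\mu\in(0,1)$. The \emph{headroom}
\[
x=(1-\mu)/\Delta
\]
is the distance, in steps, from the largest signal value to the largest symbol.

\begin{definition}
The \emph{optimal exponent} $R_d(L,\mu)$ is the supremum of all $r$ for which there is a kernel $\varphi$ with the following property. For all large $\lambda$ and all $f\in\B_\lambda$ with $\|f\|_\infty\le\mu$, some $q\in\A^{\Z^d}$ satisfies
\[
\sup_{t\in\R^d}\Big|f(t)-\sum_nq_n\varphi_\lambda(t-n)\Big|\le2^{-r\lambda^d}.
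\]
\end{definition}

Let $\mathsf H(L,\mu)$ be the largest Shannon entropy, in bits, of a distribution on $\A$ with mean at least $\mu$. Thus $\mathsf H(2,\mu)$ is the binary entropy of $(1+\mu)/2$. Under such a distribution, the number of steps below the top symbol has mean at most $x$. The geometric law has maximal entropy among laws on $\{0,1,\dots\}$ with a given mean, so
\begin{equation}\label{geom}
\mathsf H(L,\mu)\le\log_2(1+x)+x\log_2(1+1/x)\le\log_2\big(e(1+x)\big).
\end{equation}

\subsection*{Noise shaping}
A noise-shaping quantizer maps an input $y$ to symbols $q$ such that $y-q=Hu$, where $H$ is lower triangular with unit diagonal and the state $u$ is bounded. Given a filter $(c_k)_{k\ge1}$, the \emph{greedy rule} is
\begin{equation}\label{rule}
v_n=y_n+\sum_{k\ge1}c_ku_{n-k},\qquad q_n=\text{a point of $\A$ nearest to }v_n,\qquad u_n=v_n-q_n .
\end{equation}
It gives $y-q=u-c*u$. Suppose that $\|y\|_\infty\le\mu$ and that the \emph{$\ell_1$ criterion}
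\begin{equation}\label{l1}
\|c\|_1\le1+2x
\end{equation}
holds. Starting from the zero state, induction then gives $|v_n|\le1+\Delta/2$ and $|u_n|\le\Delta/2$ \cite{G03}. Whenever we need $q$ and $u$ on all of $\Z$ or $\Z^d$, we run the quantizer on increasing index sets and take a pointwise convergent subsequence. The relation between $y$, $q$ and $u$ survives because the states are bounded and our filters are summable.

\subsection{Analytic tools}
We use the following classical facts; see \cite{Boas} for the first and \cite{Carlson} for the last.
\begin{itemize}
\item If $G$ is entire of exponential type at most $b$ and bounded on $\R$, then $|G(z)|\le\|G\|_\infty e^{b|\im z|}$, and $\|G'\|_p\le b\|G\|_p$ for $p\in\{1,\infty\}$ (Bernstein).
\item If $\int_0^\infty|g(s)|e^{-s}ds<\infty$ and $\int_0^\infty g(s)e^{-\zeta s}ds=O(e^{-\tau\re\zeta})$ on $\re\zeta\ge1$, then $g=0$ almost everywhere on $[0,\tau]$ (Paley--Wiener).
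\item For real sequences, $(\sum_{j\ge1}|h_j|)^4\le\pi^2\sum_{j\ge1}h_j^2\sum_{j\ge1}j^2h_j^2$ (Carlson).
\end{itemize}
Since $\sup_{[n,n+1]}|P|\le\int_n^{n+1}(|P|+|P'|)$, Bernstein's inequality implies, for $d=1$,
\begin{equation}\label{sum}
\sum_{n\in\Z}\ \sup_{t\in\R}\frac{|P(t)|}{(1+|t-n|)^3}\le C\|P\|_1,\qquad P\in\Sc_\lambda .
\end{equation}

\section{Related Work}

\subsection{$\sd$ quantization of bandlimited functions}
Daubechies and DeVore \cite{DD} constructed stable one-bit schemes of every order. G\"unt\"urk \cite{G03} obtained the exponent $0.076$ using \eqref{rule} and \eqref{l1}. Deift, G\"unt\"urk and Krahmer \cite{DGK} optimized over minimally supported filters with a high-order zero at frequency $0$. Their exponents have the form $\pi/(\sigma e^2\ln2)$ with a positive integer $\sigma$, and $\sigma=6$ for one bit. Quadratically spaced taps and a hyperbolic cosine govern their analysis, and both reappear in Lemma \ref{gamma}(ii). Most of our gain for one bit comes from making the filter uniformly small across the band. Recent work on stability beyond \eqref{l1}, applied to second order schemes, can be found in \cite{JKL}.

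In the other direction, Krahmer and Ward \cite{KW} proved $R_1(2^K,\mu)\le K-1+\mathsf H(2,\mu)$. Our upper bound follows their counting argument. Rates close to the entropy limit were predicted by Derpich et al.\ \cite{DSQG} under a white noise model. The flat minimum-phase filters that suit this model are well known \cite{GC}, and the multivariate factorization in Lemma \ref{outer} goes back to Helson and Lowdenslager \cite{HL}. What has been missing is a quantization rule that provably keeps such filters stable at the predicted alphabet size.

We obtain that rule from vector balancing. The proof of Lemma \ref{balance} is the splitting argument of Karingula and Lovett \cite{KL}, which simplifies the solution of the Koml\'os problem by Guo, Fang and Lu \cite{GFL}. We reproduce it because we need a form in which the allowed values of each coefficient depend on all earlier choices.

\subsection{Noise shaping for frames and compressed sensing}
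Near-optimal exponents were previously obtained by changing the problem. Daubechies and Saab \cite{DS} re-encode the $\sd$ output and count only the bits that remain. Chou and G\"unt\"urk \cite{CG} treat finite random frames with a decoder that gives the symbols exponentially different weights. For structured compressed sensing matrices, the polynomial decay in \cite{FKS} was improved to exponential decay by Huynh and Saab \cite{HS}, also with weighted decoders. These results do not bound $R_d$.

\section{Main results}

\begin{thm}\label{main}
For all $d\ge1$, $L\ge2$ and $\mu\in(0,1)$,
\[
\log_2\frac{1+x}{4\pi}\le R_d(L,\mu)\le\mathsf H(L,\mu).
\]
Consequently $0\le\mathsf H(L,\mu)-R_d(L,\mu)\le\log_2(4\pi e)<5.1$.
\end{thm}

Hence $R_d/\mathsf H\to1$ as $x\to\infty$. The next theorem treats the opposite limit.

\begin{thm}\label{small}
As $x\to0$, uniformly in $L$,
\[
R_1(L,\mu)=x\Big(\log_2\frac1x+O\Big(\log\log\frac1x\Big)\Big)=(1-o(1))\,\mathsf H(L,\mu).
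\]
\end{thm}

\begin{thm}\label{greedy}
Let $d=1$ and $\gamma=1+2x$.
\begin{itemize}
\item[(a)] The greedy rule, with filters of length $O(\lambda^2)$ that satisfy \eqref{l1}, attains every positive exponent below $\log_2\gamma-\frac12\log_2(2+\ln\gamma)-2$.
\item[(b)] For $L=2$, such filters attain every positive exponent below $\arccosh^2(1.99-0.99\mu)/(8\ln2)$. This number exceeds $0.310$ for small $\mu$.
\item[(c)] Suppose that $r>0$ and that, for arbitrarily large $\lambda$, some filter satisfying \eqref{l1} has $|1-\sum_kc_ke^{ik\theta}|\le2^{-r\lambda}$ for $|\theta|\le\pi/\lambda$. Then $r\le\arccosh^2(\gamma)/(8\ln2)$. For $L=2$ this is less than $0.313$.
\end{itemize}
\end{thm}

\subsection*{The bounded gap}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{count} below, and the last assertion follows from \eqref{geom}. For the lower bound we may assume $1+x>4\pi$. Take $a>0$ and $\kappa>1$ with $\exp(a\kappa^{2d})<(1+x)/(4\pi)$, and a kernel $\varphi$ with spectrum in $[-\kappa\pi,\kappa\pi]^d$. Let $h$ and $\Phi$ be given by Lemma \ref{outer}.

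On a finite box in $\Z^d$, ordered lexicographically, the matrix $(h_{n-m})_{n,m}$ is lower triangular with unit diagonal. Its columns have Euclidean norm at most $\|h\|_2<(1+x)/(4\pi)$. Apply Proposition \ref{l2} to $y_n=f(n)$ and let the box grow. We obtain $q\in\A^{\Z^d}$ with $y-q=h*u$ and $\|u\|_\infty\le2\Delta$. By \eqref{sampling},
\[
\Big|f(t)-\sum_nq_n\varphi_\lambda(t-n)\Big|=\Big|\sum_nu_n\Phi(t-n)\Big|\le\lambda^{C}e^{-a\lambda^d}.
\]
Thus $R_d\ge a/\ln2$.
\end{proof}

\begin{prop}[The $\ell_2$ criterion]\label{l2}
Let $H\in\R^{n\times n}$ be lower triangular with unit diagonal, and suppose that each column has Euclidean norm less than $(1+x)/(4\pi)$. Then for every $y\in[-\mu,\mu]^n$ there are $q\in\A^n$ and $u\in\R^n$ with
\[
y-q=Hu,\qquad\|u\|_\infty\le2\Delta .
\]
Moreover, $q_i$ and $u_i$ can be chosen to depend on the input only through $y_1,\dots,y_i$.
\end{prop}

\begin{proof}
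Write $u=\Delta\xi$ and $q=y-Hu$. Then $q_i\in1+\Delta\Z$ if and only if $\xi_i\in o_i+\Z$, where
\[
o_i=(y_i-1)/\Delta-\sum_{j<i}H_{ij}\xi_j .
\]
Apply Lemma \ref{balance} to the columns of $H$, divided by the largest of their norms. It yields such $\xi_i\in[-2,2]$ with $\|H\xi\|_\infty<1+x$. Hence $|q_i|<\mu+\Delta(1+x)=1+\Delta$. The points of $1+\Delta\Z$ with this property are exactly those of $\A$.
\end{proof}

\begin{lem}\label{balance}
Let $v_1,\dots,v_n\in\R^m$ have Euclidean norm at most $1$. Suppose that real numbers $o_1,\dots,o_n$ are revealed one at a time and may depend on earlier choices. There is a rule that chooses $\xi_i\in(o_i+\Z)\cap[-2,2]$ upon seeing $o_i$ and guarantees $\|\sum_i\xi_iv_i\|_\infty\le4\pi$.
\end{lem}

\begin{proof}
Consider continuous compactly supported probability densities $p$ on $\R^m\times\{0,1\}^k\subset\R^{m+k}$, for any $k\ge0$, and extend the $v_i$ by zeros. Let $\bar p$ be the mean of $p$, and let $K(p)$ be the convex hull of $\{p>0\}$. We claim that if
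\begin{equation}\label{shift}
\|p(\cdot+4v_i)-p\|_1\le1\qquad(1\le i\le n),
\end{equation}
then some rule guarantees $\bar p+\sum_{i\le n}\xi_iv_i\in K(p)$. We use induction on $n$, for all $k$ at once. The case $n=0$ says that $\bar p\in K(p)$.

For the inductive step, define a density $p_*$ on $\R^m\times\{0,1\}^{k+1}$ by
\[
p_*(z,0)=\tfrac12\max\{p(z+2v_n),p(z-2v_n)\},\qquad
p_*(z,1)=\tfrac12\min\{p(z+2v_n),p(z-2v_n)\}.
\]
Its mean is $(\bar p,\beta)$, where $\beta=\frac12-\frac14\|p(\cdot+4v_n)-p\|_1\ge\frac14$. Sorting two numbers is a contraction for the $\ell_1$ norm, so $p_*$ satisfies \eqref{shift} for $i<n$. By induction we can choose $\xi_1,\dots,\xi_{n-1}$ so that $z=\bar p+\sum_{i<n}\xi_iv_i$ satisfies $(z,\beta)\in K(p_*)$.

Write $(z,\beta)$ as a convex combination of points $(z_l,b_l)$ at which $p_*>0$. The points with $b_l=1$ have total weight $\beta$, and for them both $z_l+2v_n$ and $z_l-2v_n$ lie in $K(p)$. For each remaining point, at least one of the two does. By convexity, $z+2tv_n\in K(p)$ for all $t$ in a closed subinterval of $[-1,1]$ of length $2\beta$. The corresponding values of $2t$ fill a closed interval of length at least $1$, which meets $o_n+\Z$. This proves the claim.

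Now take $k=0$, $B=4\pi$ and $p=\psi^2$, where $\psi(z)=\prod_jB^{-1/2}\cos(\pi z_j/(2B))$ on $[-B,B]^m$ and $\psi=0$ elsewhere. Then $\|\psi\|_2=1$, and the partial derivatives of $\psi$ are orthogonal in $L^2$, each of norm $\pi/(2B)=1/8$. Therefore $\|\psi(\cdot+4v_i)-\psi\|_2\le1/2$, and the Cauchy--Schwarz inequality gives \eqref{shift}. Finally, $\bar p=0$ and $K(p)\subset[-B,B]^m$.
\end{proof}

\begin{lem}\label{outer}
Let $a>0$, $\kappa>1$, and let $\varphi$ be a kernel with spectrum in $[-\kappa\pi,\kappa\pi]^d$. For large $\lambda$ there is a real $h\in\ell_1(\Z^d)$, supported on the lexicographically nonnegative indices, with $h_0=1$ and $\|h\|_2\le\exp(a\kappa^{2d})$, such that $\Phi=\sum_nh_n\varphi_\lambda(\cdot-n)$ satisfies
\[
|\Phi(t)|\le\lambda^Ce^{-a\lambda^d}(1+|t|)^{-d-1}.
\]
\end{lem}

\begin{proof}
Choose a smooth even $\psi:\R\to[0,1]$ that equals $1$ on $[-\kappa\pi,\kappa\pi]$ and vanishes outside $[-\kappa^2\pi,\kappa^2\pi]$. On the torus $[-\pi,\pi]^d$ put
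\[
w(\theta)=w_*-a\lambda^d\prod_j\psi(\lambda\theta_j),
\]
where the constant $w_*\le a\kappa^{2d}$ gives $w$ mean zero. Let $w_+$ be the part of the series $w=\sum_nw_ne^{-in\cdot\theta}$ with $n$ lexicographically positive, and define $h$ by $\hat h(\theta)=\sum_nh_ne^{-in\cdot\theta}=\exp(2w_+(\theta))$.

The $w_n$ are real and summable, and the positive indices are closed under addition. So $h$ is real and summable, has the stated support, and $h_0=1$. Since $2\re w_+=w$, we have $|\hat h|=e^w\le e^{w_*}$, which bounds $\|h\|_2$.

For each fixed $j$, the sum $\sum_n|n|^j|w_n|$ is bounded by a power of $\lambda$, and hence so is each derivative of $w_+$. On the support of $\hat\varphi_\lambda$ we have $|\hat h|=e^{w_*-a\lambda^d}$. Thus all derivatives of order at most $d+1$ of $\hat\Phi=\hat h\hat\varphi_\lambda$ are bounded by $\lambda^Ce^{-a\lambda^d}$. Integration by parts completes the proof.
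\end{proof}

\begin{lem}\label{count}
$R_d(L,\mu)\le\mathsf H(L,\mu)$.
\end{lem}

\begin{proof}
Suppose that $r>0$ is attained, put $\delta=2^{-r\lambda^d}$, and fix $0<\eta<\mu/4$. Multiplying $\prod_j\sinc(\pi t_j/(1+\eta))$ by a Schwartz function of narrow spectrum gives $\psi\in\Sc_1$ with $\psi(0)=1$ that vanishes at all other points of $(1+\eta)\Z^d$. For some $\eta'>0$ independent of $T$ and $\lambda$, all functions
\[
f(t)=\mu-\eta+\sum_{k\in\{1,\dots,T\}^d}b_k\,\psi\big(t/\lambda-(1+\eta)k\big),\qquad|b_k|\le\eta',
\]
take values in $[\mu-2\eta,\mu]$. Choosing the $b_k$ from a grid of spacing $4\delta$ gives at least $(\eta'/(2\delta))^{T^d}$ functions. Any two of them differ by at least $4\delta$ at some point $(1+\eta)\lamb da k$.

Fix a large $\lambda$. Choose $W$, independent of $T$, so that symbols outside $Q=[-W,(1+\eta)\lambda T+W]^d$ contribute at most $\delta/2$ to the reconstruction at these points. Then distinct functions have distinct words $(q_n)_{n\in Q}$. Integrating the reconstruction over $Q$ and using $\int\varphi_\lambda=1$ shows that, for large $T$, each word has average at least $\mu-4\eta$. Subadditivity and concavity of entropy, applied to a uniformly chosen word with this property, bound the number of such words by $2^{|Q\cap\Z^d|\mathsf H(L,\mu-4\eta)}$. Letting $T\to\infty$ and then $\lambda\to\infty$ gives $r\le(1+\eta)^d\,\mathsf H(L,\mu-4\eta)$. The function $\mathsf H(L,\cdot)$ is concave, hence continuous on $(0,1)$, so we may let $\eta\to0$.
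\end{proof}

\subsection*{Greedy filters and small headroom}
From now on $d=1$. To prove $R_1\ge a/\ln2$, it suffices to find, for all large $\lambda$ and all $f\in\B_\lambda$ with $\|f\|_\infty\le\mu$, symbols satisfying
\begin{equation}\label{dual}
\Big|\sum_n(f(n)-q_n)P(n)\Big|\le Ce^{-a\lambda}\|P\|_1,\qquad P\in\Sc_\lambda .
\end{equation}
Indeed, take a kernel with spectrum in $[-\kappa\pi,\kappa\pi]$, apply \eqref{dual} with $\lambda/\kappa$ in place of $\lambda$ to $P=\varphi_\lambda(t-\cdot)$, and let $\kappa\downarrow1$.

Let $\E_a$ be the space of entire functions $F$, real on $\R$ and bounded on $[0,\infty)$, for which $w\mapsto F(w^2)$ has exponential type at most $\sqrt{8a}$. For $\eta\in\{0,1/4\}$, call a real sequence $(s_k)_{k\ge1}$ \emph{$\eta$-regular} if $|s_k-k|\le\eta$ for all $k$. Define
\[
\Gamma_\eta(a)=\sup\big\{|F(0)|:\ F\in\E_a,\ \sup\nolimits_k|F(s_k)|\le1\text{ for some $\eta$-regular }(s_k)\big\}.
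\]
This is nondecreasing in $a$. We state three results and deduce the two theorems before proving them.

\begin{prop}\label{extra}
Let $a,\eps>0$, $a'=(1+2\eps)(a+3\eps)$ and $\gamma>\Gamma_\eta(a')$. For all large $\lambda$, every $\eta$-regular sequence admits a real filter $c$ of length $O(\lambda^2)$ with $\|c\|_1\le\gamma$ and $|c_k|\le2\gamma\eps^{-4}k^{-2}$ such that
\[
\Big|P(0)-\sum_kc_kP(s_k)\Big|\le e^{-a\lambda}\sup_{t\in\R}\frac{|P(t)|}{(1+|t|)^3},\qquad P\in\B_\lambda .
\]
\end{prop}

\begin{lem}\label{gamma}
The following bounds hold, with an absolute constant $C$.
\begin{itemize}
\item[(i)] $\Gamma_0(a)\le4\sqrt{a+2}\,e^a$ for $a>0$.
\item[(ii)] $\Gamma_0(a)\le1+1.01(\cosh\sqrt{8a}-1)$ for $0<a\le0.215$.
\item[(iii)] $\Gamma_{1/4}(a)\le Ca^{10}e^a$ for $a\ge1$.
\end{itemize}
\end{lem}

\begin{lem}\label{annih}
Let $h(z)=\sum_{j\ge0}h_jz^j$ have summable coefficients, and suppose that $|h(z)|\le C\exp(-a'\re\frac{1+z}{1-z})$ for $|z|<1$. Then $\sum_jh_jF(j)=0$ for all $F\in\E_a$ with $a<a'$.
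\end{lem}

\begin{proof}[Proof of Theorem \ref{greedy}]
Suppose that $\Gamma_0(a_*)<\gamma=1+2x$ and $0<a<a_*$. Proposition \ref{extra}, with $\eps$ small and $s_k=k$, gives a filter satisfying \eqref{l1}. The greedy rule for this filter yields
\[
\sum_n(y_n-q_n)P(n)=\sum_nu_n\Big(P(n)-\sum_kc_kP(n+k)\Big).
\]
The proposition and \eqref{sum} now imply \eqref{dual}. By Lemma \ref{gamma}(i) we may take $a_*=\ln\gamma-\frac12\ln(2+\ln\gamma)-\ln4$ whenever this is positive, which proves (a). For $L=2$ we have $\gamma=2-\mu$, and Lemma \ref{gamma}(ii) allows $a_*=\arccosh^2(1.99-0.99\mu)/8<0.215$. As $\arccosh^2(1.99)/(8\ln2)=0.31002\ldots$, this proves (b).

For (c), put $a'=r\ln2$ and $h_\lambda(z)=1-\sum_kc_kz^k$. A subsequence converges coefficientwise to some $h$ with $h_0=1$ and $\sum_{k\ge1}|h_k|\le\gamma$. By subharmonicity,
\[
\ln|h_\lambda(z)|\le\ln(1+\gamma)-\frac{a'\lambda}{2\pi}\int_{-\pi/\lambda}^{\pi/\lambda}\re\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\theta ,\qquad|z|<1.
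\]
Hence $h$ satisfies the hypothesis of Lemma \ref{annih}. For $b<\sqrt{8a'}$, apply that lemma to $F(s)=\cos(b\sqrt{s-1})$. We obtain $\cosh b=F(0)\le\gamma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The upper bounds follow from Lemma \ref{count} and \eqref{geom}. For the lower bound we store the information in the positions of isolated pulses. Put $M=\lceil1/x\rceil+1$, $J=LM^2$ and $m_k=kM+\lfloor M/2\rfloor$. These are fixed while $\lambda\to\infty$. Let $\chi$ be a kernel with spectrum in $[-2\pi,2\pi]$.

\emph{Step 1: a coarse approximation.} Give each block $[iJ,(i+1)J)$ a sign $\sigma$. Within the block, set $q^0_n=\sigma(1-\Delta)$ at the points $m_k$, set $q^0_{iJ}=0$ provisionally, and set $q^0_n=\sigma$ elsewhere. The block sum is $\sigma(J-1-J\Delta/M)$. Since $x-1/M\ge M^{-2}$ and $L\Delta\ge1$, we have $J-1-J\Delta/M\ge\mu J$. Choosing each $\sigma$ as the sign of the accumulated error therefore keeps the partial sums of $f(n)-q^0_n$ bounded.

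By summation by parts, $g=\sum_n(f(n)-q^0_n)\chi_\lambda(\cdot-n)$ has $\|g\|_\infty=O(1/\lambda)$. For $P\in\Sc_\lambda$, the identity $P*\chi_\lambda=P$ and Poisson summation give
\[
\sum_n(f(n)-q^0_n)P(n)=\int gP=\sum_iJg(iJ)P(iJ).
\]
Replace the provisional zeros by the output of the one-bit greedy rule with input $Jg(iJ)$ and taps $c_1=4/3$, $c_4=-1/3$. This rule is stable once $J\|g\|_\infty\le1/3$. Call the resulting sequence $q^1$. Since $P(0)-\frac43P(J)+\frac13P(4J)$ vanishes for affine $P$, Taylor's formula expresses the remaining error as $\int wP''$, with $\|w\|_\infty=O(1)$. Replacing $w$ by $w*\chi_\lambda$, integrating by parts and using Poisson summation again, we get
\begin{equation}\label{dipoles}
\sum_n(f(n)-q^1_n)P(n)=\sum_ke_kP'(m_k),\qquad e_k=-M(w*\chi_\lambda)'(m_k)=O(1/\lambda).
\end{equation}

\emph{Step 2: moving the pulses.} At $m_k$ there is a pulse of height $\alpha_k=\pm\Delta$ above a background that is constant on $I_k=[m_k-M/8,m_k+M/8]$. Moving it to an integer $t_k\in I_k$ keeps all symbols in $\A$ and adds $\alpha_k(P(t_k)-P(m_k))$ to $\sum_nq_nP(n)$. We allow real positions temporarily and round them in order.

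Let $a=\ln M-15\ln\ln M$ and $\eps=1/a$, so that $a'\le a+11$ in Proposition \ref{extra}. By Lemma \ref{gamma}(iii), the proposition applies with $\eta=1/4$ and $\gamma=Ca^{10}e^a$, where $C$ is absolute. If $M$ exceeds an absolute constant, then
\begin{equation}\label{room}
4\gamma a^4\le M/8-1 .
\end{equation}
Start with $t_i=m_i$ for all $i$, and process $k=k_0,k_0+1,\dots$ in turn. We track the functional
\[
D(P)=\sum_{i\text{ processed}}e_iP'(m_i)-\sum_i\alpha_i\big(P(t_i)-P(m_i)\big),
\]
which is initially zero. At step $k$, round $t_k$ to a nearest integer and include the term $e_kP'(m_k)$. This adds $\int P'd\nu$ to $D(P)$, where $\nu$ is the sum of a point mass and a multiple of Lebesgue measure on an interval. It is supported in $I_k$ and has total variation at most $\Delta$ for large $\lambda$. Up to an error $O(\|P''\|_\infty/N)$, we can replace $\nu$ by $2N$ point masses $\vartheta\delta_z$ in $I_k$, with $|\vartheta|\le\Delta/N$ and $\sum|\vartheta|\le\Delta$.

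Treat these masses one at a time. As long as all pulses lie in their intervals, the sequence $s_j=(t_{k+j}-z)/M$ is $1/4$-regular. Take its filter $c$ from Proposition \ref{extra}, with $\lambda/M$ in place of $\lambda$, and add $\vartheta c_j/\alpha_{k+j}$ to $t_{k+j}$ for every $j\ge1$. The mass and these moves together change $D(P)$ by
\[
\vartheta\Big(P'(z)-\sum_jc_jP'(z+Ms_j)\Big)+O(\vartheta^2\|P''\|_\infty).
\]
During step $k$, pulse $k+j$ moves by at most $2\gamma a^4j^{-2}$ in total. So each pulse moves by at most $4\gamma a^4$ before it is rounded, and by \eqref{room} it never leaves its interval. The procedure is therefore well defined, and it does not depend on $P$.

By the proposition, applied to $P'(z+M\,\cdot)$, step $k$ changes $D(P)$ by at most
\[
Ce^{-a\lambda/M}\sup_t\frac{|P'(t)|}{(1+|t-m_k|)^3}+\frac CN\|P''\|_\infty .
\]
Choose $N\ge2^{k-k_0}e^{\lambda}$ at step $k$. Then \eqref{sum} and Bernstein's inequality give $|D(P)|\le Ce^{-a\lambda/M}\|P\|_1$ after every step. Let $k\to\infty$, and then $k_0\to-\infty$ along a subsequence on which all final positions converge. By dominated convergence and \eqref{dipoles}, the resulting symbols satisfy \eqref{dual} with $a/M$ in place of $a$. Hence
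\[
R_1(L,\mu)\ge\frac{\ln M-15\ln\ln M}{M\ln2}=x\Big(\log_2\frac1x-O\Big(\log\log\frac1x\Big)\Big).\qedhere
\]
\end{proof}

\subsection*{The extrapolation estimates}
The space $\E_a$ arises from the next lemma, whose proof uses a Phragm\'en--Lindel\"of majorant for a slit domain, in the manner of \cite{Koosis}.

\begin{lem}\label{growth}
If $G\in\B_\lambda$, $\|G\|_\infty\le e^{a\lambda}$ and $|G|\le1$ on $[0,\infty)$, then
\[
|G(z)|\le\exp\big(\sqrt{8a|z|}+\pi|z|/\lambda\big),\qquad z\in\C .
\]
\end{lem}

\begin{proof}
Put $\Omega=\pi/\lambda$ and $\ell=2a\lambda^2/\pi^2$. In the closed upper half-plane define
\[
\Psi(z)=\Omega\int_0^z\sqrt{1+\ell/w}\,dw,\qquad V=\im\Psi,
\]
with the root positive for $w>0$, and set $V(\bar z)=V(z)$. Then $V=0$ on $[0,\infty)$. On $[-\ell,0]$ we have $\Psi(-s)=i\Omega\int_0^s\sqrt{(\ell-t)/t}\,dt$. Consequently $V$ is harmonic across $(-\ell,0)$ by reflection, and $V=\Omega\ell\pi/2=a\lambda$ on $(-\infty,-\ell]$.

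At infinity, $\Psi(z)=\Omega z+\frac12\Omega\ell\log z+O(1)$, so $V(z)-\Omega|\im z|$ is bounded. Thus $\ln|G|-V$ is subharmonic and bounded above on the complement of the two rays, and it is nonpositive on them. The extended maximum principle gives $\ln|G|\le V$. Finally, $V(z)\le\Omega|z|+2\Omega\sqrt{\ell|z|}$ and $4\Omega^2\ell=8a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extra}]
Put $\lambda'=\lambda/(1+2\eps)$. We first show that for large $\lambda'$, all $\eta$-regular sequences and all $G\in\B_{\lambda'}$ satisfy
\begin{equation}\label{ineq}
|G(0)|\le\gamma\max\Big\{\sup_k|G(s_k)|,\ e^{-a'\lambda'}\|G\|_\infty\Big\}.
\end{equation}
Otherwise there are $\lambda'_i\to\infty$, node sequences and functions $G_i$ for which the maximum is at most $1$ and $|G_i(0)|>\gamma$. Let $S_i=\max\{1,\sup_{t\ge0}|G_i(t)|\}$.

Suppose that $S_i\to\infty$ along a subsequence, and choose $t_i\ge0$ with $|G_i(t_i)|\ge S_i/2$. By Lemma \ref{growth}, a subsequence of $G_i(t_i+\cdot)/S_i$ converges locally uniformly to a nonzero entire function of order at most $1/2$. Every interval of length $2$ in $[0,\infty)$ contains a node, so the limit has a zero in every such interval. This contradicts Jensen's formula.

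Hence the $S_i$ are bounded. By Lemma \ref{growth} again, along a subsequence $G_i$ converges locally uniformly to some $F\in\E_{a'}$, and the nodes converge to an $\eta$-regular sequence on which $|F|\le1$. But $|F(0)|\ge\gamma>\Gamma_\eta(a')$. This contradiction proves \eqref{ineq}.

Embed $\B_{\lambda'}\cap C_0(\R)$ in $c_0\oplus_\infty C_0(\R)$ using the two terms of \eqref{ineq}. The Hahn--Banach theorem gives a real sequence $c'$ and a measure $\rho$ with
\begin{equation}\label{rep}
G(0)=\sum_kc'_kG(s_k)+\int G\,d\rho,\qquad\|c'\|_1\le\gamma,\qquad\|\rho\|\le\gamma e^{-(a+3\eps)\lambda}.
\end{equation}
To localize this identity, let $m=\lceil(a+1)\lambda\rceil$ and
\[
W(t)=\sinc^4\Big(\frac\eps\lambda\sqrt{t(t+\lambda^2)}\Big)\,\sinc^m\Big(\frac{\eps t}{m\lambda}\Big).
\]
This function is entire of type at most $5\eps/\lambda$, and $W(0)=1$. The square root is imaginary only on $(-\lambda^2,0)$, where its modulus is at most $\lambda^2/2$. It follows that
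\[
|W(t)|\le\min\{1,(\eps^2t)^{-2}\}\quad(t>0),\qquad(1+|t|)^3|W(t)|\le\lambda^Ce^{2\eps\lambda}\quad(t\in\R),
\]
and that $(1+t)^3|W(t)|\le\lambda^C3^{-m}$ for $t\ge3m\lambda/\eps$.

For $P\in\B_\lambda$, the product $G=PW$ lies in $\B_{\lambda'}\cap C_0(\R)$. Set $c_k=c'_kW(s_k)$ if $s_k<3m\lambda/\eps$, and $c_k=0$ otherwise. The stated bounds on $c$ hold because $s_k\ge3k/4$. In \eqref{rep}, the integral and the omitted terms contribute at most
\[
\gamma\lambda^C\big(e^{-(a+\eps)\lambda}+3^{-m}\big)\sup_t\frac{|P(t)|}{(1+|t|)^3},
\]
which gives the required bound for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{annih}]
The finite measure $\nu=\frac12\sum_jh_j(\delta_{\sqrt j}+\delta_{-\sqrt j})$ has $\hat\nu(\beta)=\sum_jh_j\cos(\beta\sqrt j)$. For $\re\zeta>0$, the Gaussian integral gives
\[
\int_0^\infty\hat\nu(\beta)e^{-\zeta\beta^2/4}\,d\beta=\sqrt{\pi/\zeta}\ h(e^{-1/\zeta}).
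\]
If $z=e^{-t}$ and $\re t>0$, then
\[
\re\frac{1+z}{1-z}=\sum_{k\in\Z}\re\frac2{t-2\pi ik}\ge2\re\frac1t .
\]
So the integral is $O(e^{-2a'\re\zeta})$ on $\re\zeta\ge1$. The Paley--Wiener theorem in the variable $\beta^2/4$ shows that $\hat\nu$ vanishes on $(-\sqrt{8a'},\sqrt{8a'})$. This interval is a neighborhood of the spectrum of the bounded function $F(w^2)$. Therefore $\sum_jh_jF(j)=\int F(w^2)\,d\nu(w)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gamma}]
Put $b=\sqrt{8a}$, and let $F\in\E_a$ be bounded by $1$ at the nodes.

(i) For $a'>a$, let $h(z)=(1-z)^2\exp(-a'\frac{1+z}{1-z})$. The exponential factor is bounded by $1$ in the disk. Hence $\sum h_j^2\le6$, and $|h'|\le4+2a'$ gives $\sum j^2h_j^2\le(4+2a')^2$. Carlson's inequality yields $\sum_{j\ge1}|h_j|\le4\sqrt{a'+2}$. Since $h_0=e^{-a'}$, Lemma \ref{annih} gives $|F(0)|\le4\sqrt{a'+2}\,e^{a'}$. Let $a'\downarrow a$.

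(ii) The even function $G(w)=F(1+w^2)$ has type at most $b$, is bounded on $\R$, and satisfies $|G(\sqrt n)|\le1$ for integers $n\ge0$. Let $S=\|G\|_\infty$. Linear interpolation and the bound $\|G''\|_\infty\le8aS$ give
\[
|G|\le1+aS(\sqrt{n+1}-\sqrt n)^2\quad\text{on }[\sqrt n,\sqrt{n+1}].
\]
In particular $S\le1/(1-a)$. The points $w_k=\pi k/b$ have $w_k^2>5$ for $k\ne0$, so for those $k$
\[
|G(w_k)|\le1+\frac a{1-a}(\sqrt6-\sqrt5)^2<1.014 .
\]
Summing the residues of $G(w)/((1+w^2)\sin bw)$ gives
\[
F(0)=G(i)=\frac{\sinh b}b\sum_{k\in\Z}\frac{(-1)^kG(w_k)}{1+w_k^2}.
\]
The same identity for $\cos bw$ shows that the absolute values of the weights sum to $\cosh b$. Using $|G(0)|\le1$, we get $|F(0)|\le\cosh b+0.014(\cosh b-b^{-1}\sinh b)$. The ratio $(\cosh b-b^{-1}\sinh b)/(\cosh b-1)$ increases with $b$, since the ratios of the Taylor coefficients do, and it is less than $0.7$ at $b=\sqrt{1.72}$. This proves (ii).

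(iii) We first bound $F$ far from the origin. Let $S_t=\sup_{s\ge t}|F(s)|$ for $t\ge0$. The function $F(t+w^2)$ has type at most $b$ and is bounded by $S_t$ on $\R$. Evaluating it at imaginary $w$ gives $S_0\le e^{b\sqrt t}S_t$. Bernstein's inequality gives $|F'|\le S_t/4$ on $[t+4b^2,\infty)$, and comparison with the next node gives $S_{t+4b^2}\le1+S_t/2$. For $j=\lceil16b^4\rceil$ and $t=4jb^2$ we conclude that
\[
S_t\le2+2^{-j}S_0\le2+2^{-j}e^{j/2}S_t\le2+S_t/2 .
\]
Thus $|F|\le4$ on $[N,\infty)$, where $N=\lceil t\rceil\le Ca^3$.

We now move the first $N$ nodes to the integers. Put
\[
\Pi(z)=\prod_{k\le N}\frac{z-k}{z-s_k},\qquad F_1(z)=F(z)\Pi(z)-\sum_{k\le N}\frac{r_k}{z-s_k},
\]
where indices with $s_k=k$ are omitted and $r_k$ is the residue of $F\Pi$ at $s_k$. Then $F_1\in\E_a$. At $z=n$ or $z=s_n$, the factor of $\Pi$ with index $k\ne n$ has modulus at most $1+1/(2|n-k|)$. The product of these bounds is at most $3N$. Hence $|F(n)\Pi(n)|\le12N$ for integers $n\ge1$, and $|r_k|\le3N|s_k-k|$. Similarly, $|\Pi(0)|\ge1/(3N)$.

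Since $|n-s_k|\ge|k-s_k|$ for every integer $n$, the sum in the definition of $F_1$ is at most $3N^2$ in modulus on $\Z$. So $|F_1(n)|\le15N^2$ for $n\ge1$, and
\[
|F(0)|\le3N\big(15N^2\,\Gamma_0(a)+3N^2\big)\le Ca^{10}e^a
\]
by (i).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Boas} R.~P. Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem{Carlson} F.~Carlson. Une in\'egalit\'e. \emph{Ark. Mat. Astr. Fys.} 25B, 1934.
\bibitem{CG} E.~Chou and C.~S. G\"unt\"urk. Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements. \emph{Constr. Approx.} 44, 2016.
\bibitem{survey} E.~Chou, C.~S. G\"unt\"urk, F.~Krahmer, R.~Saab and \"O.~Y{\i}lmaz. Noise-shaping quantization methods for frame-based and compressive sampling systems. arXiv:1502.05807, 2015.
\bibitem{DD} I.~Daubechies and R.~DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.} 158, 2003.
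\bibitem{DS} I.~Daubechies and R.~Saab. A deterministic analysis of decimation for sigma-delta quantization of bandlimited functions. arXiv:1506.00179, 2015.
\bibitem{DGK} P.~Deift, C.~S. G\"unt\"urk and F.~Krahmer. An optimal family of exponentially accurate one-bit sigma-delta quantization schemes. \emph{Comm. Pure Appl. Math.} 64, 2011.
\bibitem{DSQG} M.~Derpich, E.~Silva, D.~Quevedo and G.~Goodwin. On optimal perfect reconstruction feedback quantizers. \emph{IEEE Trans. Signal Process.} 56, 2008.
\bibitem{FKS} J.-M. Feng, F.~Krahmer and R.~Saab. Quantized compressed sensing for partial random circulant matrices. arXiv preprint, 2017.
\bibitem{GC} M.~Gerzon and P.~Craven. Optimal noise shaping and dither of digital signals. 87th Audio Engineering Society Convention, 1989.
\bibitem{G03} C.~S. G\"unt\"urk. One-bit sigma-delta quantization with exponential accuracy. \emph{Comm. Pure Appl. Math.} 56, 2003.
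\bibitem{GFL} S.~Guo, E.~X. Fang and J.~Lu. Vector balancing via directional total variation. Preprint, 2026.
\bibitem{HL} H.~Helson and D.~Lowdenslager. Prediction theory and Fourier series in several variables. \emph{Acta Math.} 99, 1958.
\bibitem{HS} T.~Huynh and R.~Saab. Fast binary embeddings, and quantized compressed sensing with structured matrices. arXiv:1801.08639, 2018.
\bibitem{JKL} R.~Joy, F.~Krahmer and A.~Lupoli. On trajectory-based stability analysis for 1-bit sigma-delta quantization and its application to the second-order case. arXiv:2605.17127, 2026.
\bibitem{KL} S.~R. Karingula and S.~Lovett. An elementary proof of the Koml\'os conjecture. Preprint, 2026.
\bibitem{Koosis} P.~Koosis. \emph{The Logarithmic Integral I}. Cambridge University Press, 1988.
\bibitem{KW} F.~Krahmer and R.~Ward. Lower bounds for the error decay incurred by coarse quantization schemes. \emph{Appl. Comput. Harmon. Anal.} 32, 2012.
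\end{thebibliography}

\end{document}
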